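\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainA}{Theorem~\ref{thm:detect}}
\newtheorem*{mainB}{Theorem~\ref{thm:classify}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Heegaard Floer homology, genus two fibrations and the detection of closed hyperbolic three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
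We show that Heegaard Floer homology detects infinitely many closed hyperbolic three-manifolds among all closed irreducible three-manifolds. To our knowledge, no closed hyperbolic example was previously known. Along the way we classify the closed hyperbolic three-manifolds that fiber over the circle with genus two fiber in two different ways.
\end{abstract}

\section{Introduction}

Heegaard Floer homology assigns a graded abelian group $\HF^+(Y,\s)$ to each $\Spinc$ structure $\s$ on a closed oriented three-manifold $Y$~\cite{OS1,OS2}. A basic problem is to decide which manifolds are determined by these groups. Connected sum with the Poincar\'e sphere only shifts the gradings, so the problem is posed for irreducible manifolds. We say that Heegaard Floer homology \emph{detects} $Y$ if every closed oriented irreducible three-manifold with the same groups is homeomorphic to $Y$. As in~\cite{HN}, the homeomorphism is allowed to reverse orientation.

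Heegaard Floer homology determines the Thurston norm~\cite{OSgenus,HN} and recognizes surface bundles over the circle~\cite{Ni,AiNi}. Hedden and Ni combined these facts with the classification of torus bundles to prove that it detects zero surgery on the trefoil, which is a flat manifold~\cite{HN}. Knot Floer homology is known to detect some hyperbolic knots, including the figure eight knot~\cite{Ghiggini} and $5_2$~\cite{BS}, by arguments about genus one Seifert surfaces. A closed hyperbolic manifold contains no essential surface of genus less than two, and we know of no earlier detection result for such a manifold.

In Section~\ref{sec:family} we define a genus two surface bundle $Y_{m,n}$ for each pair of coprime integers $1\le m\le n$. Its monodromy is an explicit product of powers of five Dehn twists, and its first homology is $\Z^3$. Our main result is the following.

\begin{mainA}
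The manifolds $Y_{m,n}$ are hyperbolic and pairwise non-homeomorphic. If $Y$ is a closed oriented irreducible three-manifold with $\HF^+(Y)\cong\HF^+(Y_{m,n})$, then $Y$ is homeomorphic to $Y_{m,n}$.
\end{mainA}

The isomorphism here has to respect the decomposition by $\Spinc$ structures and the relative $\Z/2$ gradings; see Section~\ref{sec:prelim}. We use neither the module structures nor the absolute gradings.

Knowing that a manifold has one genus two fibration leaves a whole mapping class group of possibilities. However, $Y_{m,n}$ has two such fibrations, and Floer homology recognizes both. We show that a second fibration reduces the possibilities to a family $Y(p,q,k,\eps)$ with three integer parameters and a sign. Call a class in $H^1(Y;\Z)$ a \emph{genus two class} if it is dual to the fiber of a fibration $Y\to S^1$ whose fiber is connected of genus two.

\begin{mainB}
Let $Y$ be a closed oriented three-manifold with non-degenerate Thurston norm. Then $Y$ has two linearly independent genus two classes if and only if it is homeomorphic to some $Y(p,q,k,\eps)$.
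\end{mainB}

The hypothesis on the norm holds whenever $Y$ is hyperbolic. Within this family, $Y_{m,n}$ is identified by its first homology and the Euler characteristics of its Floer groups.

Several fibrations of one manifold were also used together by Binns and Martin, who proved that link Floer homology detects $T(n,n)$ by showing that each component is a braid axis for the others~\cite{BM}. The multicurves in our proof of Theorem~\ref{thm:classify} are close to those in the complex of cycles of Bestvina, Bux and Margalit~\cite{BBM}. That proof also compares two hyperelliptic involutions, as Rubinstein and Scharlemann did for genus two Heegaard splittings~\cite{RS}.

The manifolds $Y_{m,n}$ are Dehn fillings of a single manifold, so their volumes are bounded. Our methods leave the following question open.

\begin{question}
Does Heegaard Floer homology detect closed hyperbolic three-manifolds of arbitrarily large volume? Does it detect a hyperbolic rational homology sphere?
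\end{question}

Section~\ref{sec:prelim} collects the background that we need. Section~\ref{sec:family} introduces the manifolds $Y(p,q,k,\eps)$ and $Y_{m,n}$. We prove Theorem~\ref{thm:classify} in Section~\ref{sec:classify}, compute Alexander polynomials in Section~\ref{sec:alex}, and prove Theorem~\ref{thm:detect} in Section~\ref{sec:detect}.

\section{Heegaard Floer homology and surface bundles}\label{sec:prelim}

All three-manifolds are connected and orientable, and Floer homology is taken with integer coefficients. The set $\Spinc(Y)$ is an affine space over $H^2(Y;\Z)\cong H_1(Y;\Z)$. We write $\HF^+(Y)\cong\HF^+(Y')$ if there is a bijection $\Spinc(Y)\to\Spinc(Y')$, affine over an isomorphism $H_1(Y)\to H_1(Y')$, such that corresponding summands are isomorphic as relatively $\Z/2$-graded groups.

We only need Floer homology when $Y$ is irreducible and $H=H_1(Y)$ is isomorphic to $\Z^3$. There is then a unique $\Spinc$ structure $\s_0$ with $c_1(\s_0)=0$, and we write $\HF^+(Y,x)$ for $\HF^+(Y,\s_0+x)$, where $x\in H$. Only finitely many of these groups are non-zero, and conjugation gives $\HF^+(Y,x)\cong\HF^+(Y,-x)$~\cite{OS2}. Thus $\s_0$ is the center of symmetry of the support, and any isomorphism as above preserves it. We use three further properties.

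\begin{itemize}
\item[(F1)] The Thurston norm of $\alpha\in H^1(Y;\Z)$ is $\|\alpha\|=\max\{2\alpha(x):\HF^+(Y,x)\neq0\}$. This combines the adjunction inequality~\cite[Theorem 7.1]{OS2} with the untwisted form~\cite[Theorem 2.2]{HN} of the non-vanishing theorem of~\cite{OSgenus}. The latter is stated for $\widehat{\HF}$, which is non-zero in a given $\Spinc$ structure exactly when $\HF^+$ is.

\item[(F2)] Suppose that $\alpha$ is dual to a connected genus two surface $S$. Then $S$ is the fiber of a fibration over the circle if and only if $\bigoplus_{\alpha(x)=1}\HF^+(Y,x)\cong\Z$. See \cite[Theorem 5.2]{OSsymp} and \cite[Theorem 1.1]{Ni}.

\item[(F3)] Let $\Delta_Y\in\Z[H]$ be the multivariable Alexander polynomial. It is defined up to multiplication by $\pm H$, and equals the Reidemeister--Turaev torsion of $Y$ over the fraction field of $\Z[H]$~\cite{Turaev}. It has a representative in which the coefficient of each $x\ne0$ is $\pm\chi(\HF^+(Y,x))$~\cite[Theorem 1.2]{OS2}.
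\end{itemize}

So $\HF^+(Y)$ determines the absolute values of all coefficients of $\Delta_Y$ other than the central one.

We also use the following classical results. In the first two, $\alpha$ is the class of a fibration $\pi\colon Y\to S^1$ of a closed manifold, with fiber of genus at least two. We let $e_\alpha\colon H^1(Y;\R)\to\R$ be minus the Euler class of the tangent bundle to the fibers, evaluated on Poincar\'e duals.

\begin{itemize}
\item[(T1)] We have $e_\alpha(\xi)\le\|\xi\|$ for all $\xi$, with equality on a neighborhood of $\alpha$~\cite{ThurstonNorm}.

\item[(T2)] A closed connected oriented incompressible surface $G\subset Y$ that is not isotopic to a fiber can be isotoped so that all critical points of $\pi|_G$ are non-degenerate saddles. Call a saddle positive if the coorientations of $G$ and of the fiber agree there, and negative otherwise. The value of $e_\alpha$ on the class dual to $G$ is the number of positive saddles minus the number of negative ones. This is due to Roussarie and Thurston; see~\cite{ThurstonNorm} or~\cite[Chapters 9 and 10]{CC}.

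\item[(T3)] Let $S$ be a closed orientable surface of positive genus. A connected, two-sided, properly embedded incompressible surface in $S\times I$ whose boundary is empty or lies in $S\times\{0\}$ is parallel to a subsurface of $S\times\{0\}$~\cite[Corollary 3.2]{Waldhausen}.

\item[(T4)] Let $V$ be a compact irreducible three-manifold, and let $R\subset\partial V$ be a compact connected surface with $\chi(R)<0$. If $\pi_1(R)\to\pi_1(V)$ is an isomorphism, then $(V,R)\cong(R\times I,R\times\{0\})$~\cite[Theorem 10.2]{Hempel}.
\end{itemize}

\section{A family of genus two surface bundles}\label{sec:family}

We begin with a model of the genus two surface. Let $\Pi$ be a planar disk with a left hole and a right hole. Let $\delta\subset\Pi$ be the vertical arc that separates the holes, and let $\omega\subset\Pi$ be the horizontal arc that joins them. Set
\[F=\partial(\Pi\times[-1,1]),\qquad P=\Pi\times\{1\},\qquad P^-=\Pi\times\{-1\}.\]
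The rest of $F$ consists of annuli $N_1$, $N_2$ and $N_c$, lying over the left, right and outer boundary circles of $\Pi$. Call their cores $a_1$, $a_2$ and $c$. We need two more curves and two subsurfaces:
\begin{align*}
s&=\partial(\delta\times[-1,1]), & X&=P\cup N_c\cup P^-,\\
d&=\partial(\omega\times[-1,1]), & \Sigma&=P\cup N_1\cup N_2\cup P^-.
\end{align*}
The surface $X$ is a four-holed sphere containing $c$ and $s$. The surface $\Sigma$ is a two-holed torus containing $a_1$, $a_2$ and $d$.

Write $\tau_\gamma$ for the Dehn twist about a curve $\gamma$. All of our twists have the same handedness, which is fixed by~\eqref{eq:twists} below. For $p,q,k\in\Z$ and $\eps=\pm1$, consider the multitwists
\[\psi_1=\tau_c^k\,\tau_d,\qquad \psi_2=\tau_{a_1}^p\,\tau_{a_2}^q\,\tau_s^{\eps}.\]
We define $Y(p,q,k,\eps)$ to be the mapping torus of $\psi_1\psi_2^{-1}$. For coprime integers $1\le m\le n$ we set
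\[Y_{m,n}=Y\big(n(m+n),\,m(m+n),\,mn,\,1\big).\]

\begin{proposition}\label{prop:hyperbolic}
The manifold $Y_{m,n}$ is hyperbolic, and $H_1(Y_{m,n})\cong\Z^3$.
\end{proposition}

Before the proof we record how the twists act on $\pi_1(F)$. Take a basepoint on the outer boundary of $P$, just to the left of the lower end of $\delta$. Join it by straight arcs in $P$ to the lowest points of the two holes. Let $u$ and $v$ be the loops that follow these arcs and go clockwise around the left and right holes, so that $uv$ is the outer boundary of $P$. Let $g$ be the loop that follows the left arc, crosses $N_1$, returns along the same arc in $P^-$, and crosses $N_c$. Define $h$ in the same way using the right arc.

The copies of $u$ and $v$ in $P^-$ are $g^{-1}ug$ and $h^{-1}vh$. Hence
\[\pi_1(F)=\langle u,v,g,h\mid u^{-1}g^{-1}ug=vh^{-1}v^{-1}h\rangle.\]
Both sides of the relation represent the curve $s$, and we also write $s$ for this element. The curve $d$ is represented by $w=gh^{-1}$. The group $\pi_1(X)$ is free on $u,v,s$, and $\pi_1(\Sigma)$ is free on $u,v,w$. Listing only the generators that move, we have
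\begin{equation}\label{eq:twists}
\begin{gathered}
\tau_{a_1}\colon g\mapsto ug,\qquad\quad \tau_{a_2}\colon h\mapsto vh,\qquad\quad \tau_c\colon (g,h)\mapsto(guv,\,huv),\\
\tau_d\colon(u,v)\mapsto(uw^{-1},\,wv),\qquad\quad \tau_s\colon(v,h)\mapsto(svs^{-1},\,shs^{-1}).
\end{gathered}
\end{equation}

It follows that $g$ and $h$ have the same class $y$ in $H_1(Y(p,q,k,\eps))$, and that
\begin{equation}\label{eq:H1}
H_1(Y(p,q,k,\eps))=\Z t\oplus\Z y\oplus\langle u,v\mid pu=qv=k(u+v)\rangle .
\end{equation}
Here $t$ is the class of the section through the basepoint, and the last summand is an abelian group. This summand is infinite cyclic exactly when
\begin{equation}\label{eq:cyclic}
pq=k(p+q)\qquad\text{and}\qquad\gcd(p,q,k)=1.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:hyperbolic}]
The parameters of $Y_{m,n}$ satisfy~\eqref{eq:cyclic}. The multicurves $c\cup d$ and $a_1\cup a_2\cup s$ cut $F$ into four hexagons, so they are in minimal position and fill $F$. The monodromy is a product of positive powers of the twists about the curves of the first multicurve and negative powers of the twists about those of the second, and all five twists occur. It is therefore pseudo-Anosov by Penner's construction~\cite{Penner}. Its mapping torus is hyperbolic by Thurston's theorem~\cite{ThurstonFibered}.
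\end{proof}

\section{Manifolds with two genus two fibrations}\label{sec:classify}

Each manifold of the previous section comes with one genus two fibration. We now find a second one, and show that this property characterizes the family.

\begin{theorem}\label{thm:classify}
Let $Y$ be a closed oriented three-manifold with non-degenerate Thurston norm. Then $Y$ has two linearly independent genus two classes if and only if it is homeomorphic to some $Y(p,q,k,\eps)$.

Moreover, given two such classes $\alpha$ and $\beta$, the homeomorphism can be chosen so that, up to sign, $\alpha$ is dual to the fiber $F$ and $\beta|_F$ is dual to $c$.
\end{theorem}

The proof has two parts. We first move the second fiber into a standard position with respect to the first fibration. We then decide which surfaces in this position are fibers.

To describe the position, let $\sigma$ and $f$ be diffeomorphisms of $F$ supported in $X$ and $\Sigma$ respectively. Write $\partial_+X=P\cap\partial X$, which is two circles, and $\partial_+\Sigma=P\cap\partial\Sigma$, which is one circle. The mapping torus
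\[F\times[0,2]\,\big/\,(x,2)\sim(f\sigma^{-1}(x),0)\]
contains the closed genus two surface
\[G(\sigma,f)=(P\times\{0\})\cup(\partial_+X\times[0,1])\cup(\sigma(P)\times\{1\})\cup(\sigma(\partial_+\Sigma)\times[1,2]).\]
The class dual to this surface restricts on $F$ to the class dual to $c$.

\subsection{The position of the second fiber}

In this subsection $Y$ has non-degenerate Thurston norm, and $\alpha$ and $\beta$ are linearly independent genus two classes. Let $\pi\colon Y\to S^1$ be the fibration for $\alpha$, with fiber $F$, and let $G$ be a fiber for $\beta$.

\begin{proposition}\label{prop:position}
There are $\sigma$ and $f$ as above, and an identification of the bundle $\pi$ with the mapping torus of $f\sigma^{-1}$, under which $G$ is isotopic to $G(\sigma,f)$.
\end{proposition}

By (T2), we may assume that $\pi|_G$ has only saddle critical points. There are two of them, since $\chi(G)=-2$, and we perturb so that they lie in different fibers.

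\begin{lemma}\label{lem:signs}
The two saddles have opposite signs.
\end{lemma}

\begin{proof}
Suppose not. After changing the sign of $\beta$ if necessary, $e_\alpha(\beta)=2=e_\alpha(\alpha)$. So $e_\alpha=2$ on the affine line $\ell$ through $\alpha$ and $\beta$. By (T1) and convexity, the norm equals $2$ on the segment from $\alpha$ to $\beta$. Since $e_\beta$ agrees with the norm near $\beta$, we also have $e_\beta=2$ on $\ell$.

The hyperelliptic involution is central in the genus two mapping class group. It therefore extends to a diffeomorphism $\iota$ of $Y$ that preserves each fiber of $\pi$ together with its orientation. The map $\iota^*$ preserves $e_\alpha$ and the norm, and the involution acts as $-1$ on $H^1(F;\R)$. For $\xi\in\ell$, the class $\iota^*\xi+\xi$ vanishes on $F$, so it is a multiple of $\alpha$. Applying $e_\alpha$ gives $\iota^*\xi=2\alpha-\xi$.

The same argument for the other fibration shows that $\xi\mapsto2\beta-\xi$ also preserves the norm on $\ell$. So the norm on $\ell$ is invariant under translation by $2(\beta-\alpha)$. This forces $\|\beta-\alpha\|=0$, a contradiction.
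\end{proof}

By a \emph{level} we mean the intersection $\Gamma$ of $G$ with a fiber of $\pi$ that contains no saddle. The coorientation of $G$ gives each component of $\Gamma$ a positive and a negative side in this fiber. The multicurve $\Gamma$ is dual to $\beta|_F$, which is non-zero because $\beta$ is not a multiple of $\alpha$. No component of $\Gamma$ bounds a disk in $G$, since $\pi|_G$ has no local extrema. As $G$ is $\pi_1$-injective, the components are essential in $F$ too. A \emph{region} is a component of $F$ cut along $\Gamma$.

\begin{lemma}\label{lem:regions}
Let $\Gamma$ be a level.
\begin{enumerate}
\item[(a)] The boundary of each region includes both a positive side and a negative side.
\item[(b)] There is at most one pair of distinct components of $\Gamma$ whose positive sides lie on the same region. These two components are not parallel.
\end{enumerate}
\end{lemma}

\begin{proof}
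A region $R$ is a properly embedded $\pi_1$-injective surface in $Y$ cut along $G$, which is $G\times I$. If (a) fails for $R$, then $\partial R$ lies in one end of this product. By (T3), $R$ is parallel to a subsurface $R'$ of $G$. The map $\pi|_{R'}$ is then homotopic rel boundary to a constant. So it lifts to a non-constant real function that vanishes on $\partial R'$. This function has an interior extremum, which is impossible.

By (a), parallel components of $\Gamma$ are coherently cooriented, and an annular region has just one positive side. Each isotopy class of components thus contributes exactly one positive side to the non-annular regions. This proves (b) if there are at most two isotopy classes. Otherwise there are three, and the non-annular regions are two pairs of pants. By (a), one of these has two positive sides and the other has one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:position}]
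The two critical values divide $S^1$ into two arcs. Since $G$ is orientable, passing a saddle changes the number of components of a level by one. So the levels over one arc have $r\ge1$ components, and those over the other have $r+1$. Cut $Y$ along a fiber over the first arc to obtain $F\times[0,1]$, and let $\Gamma_\theta$ be the level at height $\theta$. We may assume that height $1/2$ lies between the saddles.

Each of $\Gamma_0$ and $\Gamma_1$ is obtained from $\Gamma_{1/2}$, up to isotopy, by banding two distinct components together along an arc. Just above a positive saddle, the arc through the saddle point lies on the positive side of the level. Just below a positive saddle it lies on the negative side. The reverse holds for a negative saddle. By Lemma~\ref{lem:signs}, our two arcs therefore lie on the same side of $\Gamma_{1/2}$. After changing the sign of $\beta$ if necessary, this is the positive side.

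By Lemma~\ref{lem:regions}(b), both arcs join the same two components. So $G$ meets $F\times[0,1]$ in a two-holed torus and $r-1$ annuli, and each of these $r$ pieces has one boundary circle on each end.

We claim that $r=1$. Since $G$ is connected, its $r$ pieces are glued in a single cycle. Hence $\alpha|_G$ is divisible by $r$. The kernel of $H^1(Y;\Z/r)\to H^1(G;\Z/r)$ is generated by $\beta$, because $G$ is a fiber. So $\alpha\equiv j\beta \pmod r$ for some $j$, and $j$ is a unit modulo $r$ because $\alpha$ is primitive. Restricting to $F$ shows that the non-zero class $[\Gamma_0]\in H_1(F)$ is divisible by $r$.

The classes of disjoint curves on a genus two surface all lie in a set of the form
\[\{0,\ \pm x_1,\ \pm x_2,\ \pm(x_1+x_2)\},\]
where $x_1,x_2$ are part of a basis of $H_1(F)$. A sum of $r$ such classes can be non-zero and divisible by $r$ only if the summands are all equal. Indeed, one coordinate of the sum is $\pm r$, and by symmetry we may suppose that the first coordinate is $r$. Then each summand is $x_1$ or $x_1+x_2$, and the second coordinate of the sum is $0$ or $r$.

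Disjoint homologous non-separating curves in genus two are isotopic. So $\Gamma_0$ consists of $r$ parallel copies of one oriented non-separating curve, and the same holds for $\Gamma_1$. If $r\geq2$, one of the annuli shows that these two oriented curves are isotopic. The monodromy then preserves an oriented non-separating curve. The suspension of this curve is a homologically non-trivial torus, which contradicts the non-degeneracy of the norm. This proves the claim.

Now $\Gamma_{1/2}$ consists of two non-parallel curves. Neither is separating, since otherwise some region would have a single boundary circle. A regular neighborhood of their positive sides together with the lower arc is a pair of pants, whose complement is also a pair of pants. Choose the identification of the fiber with our model so that the two curves are $a_1,a_2$ and this neighborhood is $P$.

The upper arc likewise gives a pair of pants $P'\subset X$ with $P'\cap\partial X=\partial_+X$. Choose any $\sigma$ supported in $X$ with $\sigma(P)=P'$. Flattening the two saddles turns $G$ into the union of a horizontal copy of $P$, a horizontal copy of $P'$, and vertical annuli. The monodromy $\phi$ takes $\Gamma_1=\sigma(c)$ to $\Gamma_0=c$ and preserves coorientations. So $f=\phi\sigma$ can be isotoped to be the identity on $N_c$. After reparametrizing the base, $G$ becomes $G(\sigma,f)$.
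\end{proof}

\subsection{Which standard surfaces are fibers}

Given $\sigma$ and $f$, consider the following handlebodies and subsurfaces of their boundaries:
\begin{align*}
A&=X\times[0,1], & R_A&=(P\times\{0\})\cup(\partial_+X\times[0,1])\cup(\sigma(P)\times\{1\}),\\
B&=\Sigma\times[1,2], & R_B&=(P\times\{1\})\cup(\partial_+\Sigma\times[1,2])\cup(f^{-1}(P)\times\{2\}).
\end{align*}
The surface $R_A$ is a two-holed torus and $R_B$ is a four-holed sphere. All four fundamental groups are free of rank three. So each of the maps $\pi_1(R_A)\to\pi_1(A)$ and $\pi_1(R_B)\to\pi_1(B)$ is an isomorphism as soon as it is onto.

\begin{lemma}\label{lem:criterion}
The surface $G=G(\sigma,f)$ is the fiber of a fibration over the circle if and only if $\pi_1(R_A)\to\pi_1(A)$ and $\pi_1(R_B)\to\pi_1(B)$ are both onto.
\end{lemma}

\begin{proof}
Use $\sigma$ to identify $B$ with the subset $\sigma(\Sigma)\times[1,2]$ of the mapping torus. Then $R_A=G\cap A$ and $R_B=G\cap B$. Let $G^-$ be the surface defined like $G$, with $P^-$ in place of $P$. The disjoint surfaces $G$ and $G^-$ cut the mapping torus into the two pieces
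\[V_A=A\cup(\sigma(N_c)\times[1,2]),\qquad V_B=B\cup((N_1\cup N_2)\times[0,1]).\]
Each piece has boundary $G\sqcup G^-$.

If both pieces are products, then $G$ is a fiber. Conversely, if $G$ is a fiber, then $G^-$ is a genus two surface that separates the ends of $G\times I$. Its projection to $G$ has degree $\pm1$, and so induces an isomorphism of fundamental groups. By (T3), both pieces are products.

The piece $V_A$ is obtained from $A$ by gluing together two incompressible annuli. In particular it is irreducible, and by (T4) it is a product exactly when $\pi_1(G)\to\pi_1(V_A)$ is an isomorphism. The surface $G$ is obtained from $R_A$ by gluing together the two boundary circles adjacent to these annuli. So $\pi_1(G)$ and $\pi_1(V_A)$ are HNN extensions of $\pi_1(R_A)$ and $\pi_1(A)$, with the same edge groups and stable letter. By Britton's lemma, $\pi_1(G)\to\pi_1(V_A)$ is an isomorphism if and only if $\pi_1(R_A)\to\pi_1(A)$ is. The same argument, with two stable letters, applies to $V_B$.
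\end{proof}

The first condition involves only $\sigma$ and the second only $f$, so we can treat them separately.

\begin{lemma}\label{lem:A}
If $\pi_1(R_A)\to\pi_1(A)$ is onto, then $\sigma(c)$ is isotopic in $X$ to $\tau_c^j\tau_s^{\eps}(c)$ for some $j\in\Z$ and $\eps=\pm1$. Conversely, the map is onto when $\sigma=\tau_s^{\pm1}$.
\end{lemma}

\begin{proof}
Label the essential non-peripheral curves in the four-holed sphere $X$ by slopes, so that $c$ has slope $1/0$ and $s$ has slope $0/1$. Let $\sigma(c)$ have slope $i/l$, in lowest terms with $l\geq0$.

Attach two-handles to $A$ along the two components of $\partial R_A$, which are parallel to $c\times\{0\}$ and $\sigma(c)\times\{1\}$. The result is the exterior of the link in $S^3$ formed by the rational tangles of slopes $1/0$ and $i/l$. This link has determinant $l$. If the map is onto, then $A\cong R_A\times I$ by (T4), so the exterior is $T^2\times I$. The link is therefore a Hopf link, and $l=2$. The twist $\tau_c$ translates slopes by $\pm2$, so some power of it takes $i/2$ to $1/2$ or $-1/2$. These are the slopes of the curves $\tau_s^{\pm1}(c)$.

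Now let $\sigma=\tau_s^{\pm1}$. The image of $\pi_1(R_A)$ contains $\pi_1(P)=\langle u,v\rangle$. Regard $\omega$ as an arc in $P$. The surface $R_A$ contains a loop made of $\omega\times\{0\}$, $\sigma(\omega)\times\{1\}$ and two vertical arcs. Since $\omega$ crosses $s$ once, this loop represents $s^{\pm1}$ when it is joined to the basepoint along $\delta$. The elements $u,v,s$ generate $\pi_1(X)$.
\end{proof}

\begin{lemma}\label{lem:B}
If $\pi_1(R_B)\to\pi_1(B)$ is onto, then in $\Mod(F)$ we have
\[f=\zeta_1\,\tau_c^k\,\tau_d^{\eta}\,\zeta_2\]
for some $k\in\Z$, $\eta=\pm1$ and $\zeta_1,\zeta_2\in\langle\tau_{a_1},\tau_{a_2}\rangle$. Conversely, the map is onto when $f$ is such a product, with all twists supported in $\Sigma$.
\end{lemma}

\begin{proof}
The image of $\pi_1(R_B)$ is generated by $\pi_1(P)$ and $f^{-1}(\pi_1(P))$. So the map is onto if and only if $u,v,f(u),f(v)$ generate $\pi_1(\Sigma)=\langle u,v,w\rangle$. By~\eqref{eq:twists} this holds for $f=\tau_d^{\pm1}$. The condition is unaffected by composing $f$ on either side with twists about $a_1$, $a_2$ or components of $\partial\Sigma$, since these preserve $\pi_1(P)$. This proves the converse.

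For the first statement, cap off $\partial_+\Sigma$ with a disk. This kills $uv$ and leaves the free group $F_2=\langle u,w\rangle$. Let $\Aut^+(F_2)$ be the group of automorphisms that have determinant one on homology. Recall that $\mathrm{Out}(F_2)\cong GL_2(\Z)$. Together with the Birman exact sequence, this identifies $\Aut^+(F_2)$ with the pure mapping class group of the twice-punctured torus. So the kernel of $\Mod(\Sigma)\to\Aut^+(F_2)$ is generated by the two boundary twists~\cite[Chapters 3, 4 and 8]{FM}. Both of these become $\tau_c$ in $\Mod(F)$.

By~\eqref{eq:twists}, our twists act on $F_2$ by
\[\tau_{a_1}\colon w\mapsto uw,\qquad\tau_{a_2}\colon w\mapsto wu,\qquad\tau_d\colon u\mapsto uw^{-1}.\]
The first two generate the stabilizer of $u$ in $\Aut^+(F_2)$. Indeed, an element of the stabilizer acts on homology like a power of $\tau_{a_1}$. It then differs from that power by an inner automorphism fixing $u$, which is a power of $\tau_{a_1}\tau_{a_2}^{-1}$.

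By hypothesis $(u,f(u))$ is a basis of $F_2$. Choose $\eta=\pm1$ so that the basis $(u,\tau_d^\eta(u))$ gives the same orientation of $H_1(F_2)$. Let $\zeta_1\in\Aut^+(F_2)$ take the second basis to the first. Both $\zeta_1$ and $\zeta_2=\tau_d^{-\eta}\zeta_1^{-1}f$ fix $u$, so they lie in $\langle\tau_{a_1},\tau_{a_2}\rangle$. Thus $f$ agrees with $\zeta_1\tau_d^\eta\zeta_2$ up to boundary twists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classify}]
The monodromy of $Y(p,q,k,\eps)$ is $f\sigma^{-1}$, where $\sigma=\tau_s^\eps$ and $f=\tau_c^k\tau_d\tau_{a_1}^{-p}\tau_{a_2}^{-q}$. By Lemmas~\ref{lem:criterion}, \ref{lem:A} and~\ref{lem:B}, the surface $G(\sigma,f)$ is a fiber. Its dual class is non-zero on $F$, so it is independent of the class dual to $F$.

Conversely, given $Y$, $\alpha$ and $\beta$, apply Proposition~\ref{prop:position}. By Lemmas~\ref{lem:criterion} and~\ref{lem:A}, we have $\sigma(c)=\tau_c^j\tau_s^\eps(c)$. Changing the identification of the fiber by a power of $\tau_c$, which preserves $P$ and $X$, we may assume that $j=0$. The proof of Proposition~\ref{prop:position} allows any $\sigma$ with $\sigma(P)=P'$, so we may now take $\sigma=\tau_s^\eps$.

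By Lemmas~\ref{lem:criterion} and~\ref{lem:B}, the monodromy is $\zeta_1\tau_c^k\tau_d^\eta\zeta_2\tau_s^{-\eps}$. The curves $a_1,a_2,s$ are disjoint, so conjugating by $\zeta_1$ brings it to the form
\[(\tau_c^k\tau_d^\eta)\,(\tau_{a_1}^p\tau_{a_2}^q\tau_s^\eps)^{-1}.\]
The inverse of this mapping class is conjugate to the same expression with all five exponents negated. Since a mapping class and its inverse have homeomorphic mapping tori, we may assume that $\eta=1$. All of these conjugations preserve the homology class of $c$, which gives the last assertion of the theorem.
\end{proof}

\section{The Alexander polynomial of $Y(p,q,k,\eps)$}\label{sec:alex}

We next need to tell the members of the family apart. In this section $Y=Y(p,q,k,\eps)$ has $H=H_1(Y)\cong\Z^3$, and we write $H$ multiplicatively. By~\eqref{eq:H1}, we may set
\[T=u^p=v^q=(uv)^k\in H.\]
For $j\in\Z$, let $[j]_x$ denote the Laurent polynomial $(1-x^j)/(1-x)$. Define
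\[\mu=u[p]_u+[q]_v,\qquad\kappa=(1-u)(1-v)[k]_{uv},\qquad M=(1+\eps)(1+T)+\mu+\eps\kappa .\]

\begin{proposition}\label{prop:alex}
For a suitable orientation of $t$, and up to multiplication by $\pm H$,
\[\Delta_Y=1+Tt^2+t\,\big(\eps(y^{-1}+Ty)-M\big).\]
\end{proposition}

\begin{proof}
Let $K$ be the fraction field of $\Z[H]$, and let $\nu\colon\pi_1(F)\to K^\times$ be the tautological character. It sends both $g$ and $h$ to $y$. The character $\nu'=\nu\psi_1=\nu\psi_2$ agrees with $\nu$ on $u$ and $v$, and sends $g$ and $h$ to $Ty$. Both characters are non-trivial, so their twisted cohomology on $F$ is two-dimensional and concentrated in degree one.

The torsion of a mapping torus is the alternating product of the characteristic polynomials of the monodromy on the twisted cohomology of the fiber~\cite{Milnor,Turaev}. Hence
\begin{equation}\label{eq:torsion}
\Delta_Y=\frac{\det(\psi_1^*-t\psi_2^*)}{\det\psi_2^*},\qquad\text{where}\quad\psi_i^*\colon H^1(F;\nu)\to H^1(F;\nu').
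\end{equation}

We represent cohomology classes by cocycles, that is, by maps $D\colon\pi_1(F)\to K$ satisfying $D(\gamma\gamma')=D(\gamma)+\nu(\gamma)D(\gamma')$. The quantities
\[E=(1-y)D(u)-(1-u)D(g),\qquad W=D(g)-D(h)=D(w)\]
vanish on coboundaries. Evaluating $D$ on the two expressions for $s$ gives
\[D(s)=\frac{E}{uy}=-\frac{(1-y)D(v)-(1-v)D(h)}{y}.\]
Since $y\neq1$, each class has a representative with $D(h)=0$. For this representative,
\[D(g)=W,\qquad D(u)=\frac{E+(1-u)W}{1-y},\qquad D(v)=\frac{-E}{u(1-y)},\qquad D(uv)=\frac{(1-u)W}{1-y}.\]
So $(E,W)$ are coordinates on $H^1(F;\nu)$. We use the same coordinates on $H^1(F;\nu')$, with $Ty$ in place of $y$.

By~\eqref{eq:twists}, the cocycles $D_i=D\circ\psi_i$ satisfy
\begin{align*}
D_1(u)&=D(u)-uW, & D_2(u)&=D(u),\\
D_1(g)&=W+y[k]_{uv}D(uv), & D_2(g)&=[p]_uD(u)+TW,\\
D_1(h)&=y[k]_{uv}D(uv), & D_2(h)&=[q]_vD(v)+\eps(1-Ty)D(s).
\end{align*}
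Put $\lambda=(1-Ty)/(1-y)$ and $\Lambda=(1-y)(1-Ty)$. We substitute, using $1-T=(1-u)[p]_u=(1-uv)[k]_{uv}$, and find that on column vectors $(E,W)$
\[
\psi_1^*=\begin{pmatrix}\lambda&\dfrac{u(y\kappa-\Lambda)}{1-y}\\[2ex]0&1\end{pmatrix},\qquad
\psi_2^*=\begin{pmatrix}T&0\\[1ex]\dfrac{\mu-\eps\Lambda/y}{u(1-y)}&\lambda\end{pmatrix}.
\]
Up to the unit $T$, the right side of~\eqref{eq:torsion} is therefore
\[1+Tt^2-t\,\frac{(1-Ty)^2+T(1-y)^2-(y\kappa-\Lambda)(\mu-\eps\Lambda/y)}{\Lambda}.\]
We have the identities
\[\kappa\mu=(1-T)^2,\qquad (1-Ty)^2+T(1-y)^2-y(1-T)^2=(1+T)\Lambda.\]
They reduce the fraction to $1+T+\mu+\eps\kappa-\eps\Lambda/y$. Since $\Lambda/y=y^{-1}+Ty-(1+T)$, the formula follows.
\end{proof}

Let $z$ generate the infinite cyclic group $\langle u,v\rangle\subset H$, so that $M\in\Z[z^{\pm1}]$. For example,
\[M=4+4z^2\ \text{ for }Y_{1,1},\qquad M=4+z^2+3z^3+z^4+4z^6\ \text{ for }Y_{1,2}.\]
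The symmetry of $\Delta_Y$ shows that the absolute values of the coefficients of $M$ are symmetric about a center. In particular, the absolute value of its lowest coefficient does not depend on the choice of $z$.

\begin{lemma}\label{lem:M}\leavevmode
\begin{enumerate}
\item[(a)] For $Y_{m,n}$, the polynomial $M$ has lowest term $4$ and degree $L=mn(m+n)$, for a suitable choice of $z$. If $m<n$, then its second lowest term is $z^{2m}$, and $2m<L/2$.
\item[(b)] If $M$ has more than one term and its lowest coefficient is $\pm4$, then $Y$ is homeomorphic to some $Y_{m,n}$ that has the same polynomial $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat both parts together. Write $u=z^m$, $v=z^n$ and $T=z^N$, where for now $m$ and $n$ are arbitrary coprime integers. Then $pm=qn=k(m+n)=N$, and $\gcd(p,q,k)=1$ by~\eqref{eq:cyclic}.

Suppose first that $N=0$. If $m=0$, then $q=k=0$ and $M$ is constant. The case $n=0$ is the same. If $mn\ne0$, then $p=q=0$, $k=\pm1$ and $m=-n=\pm1$. In this case $M=2(1+\eps)\pm(2-z-z^{-1})$, whose lowest coefficient is $\pm1$.

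Now suppose that $N\neq0$. The integers $m$, $n$ and $m+n$ are non-zero and pairwise coprime, so their product divides $N$. The quotient divides $p$, $q$ and $k$, so $N=\pm mn(m+n)$. Choose $z$ so that $m+n>0$. We have
\[M=(1+\eps)(1+z^N)+(1-z^N)(\rho+\eps\rho^{-1}),\qquad\text{where}\quad\rho=\frac{1-z^{m+n}}{(1-z^m)(1-z^n)}.\]
Expand this as a Laurent series in $z$. If $mn<0$, then $\rho$ has positive order and lowest coefficient $-1$. The lowest term of $M$ then comes from $(1-z^N)\eps\rho^{-1}$, and its coefficient is $\pm1$.

It remains to consider $m,n>0$. A half turn of the model $F$ exchanges $a_1$ and $a_2$ and preserves $c$, $d$ and $s$. So $Y(p,q,k,\eps)\cong Y(q,p,k,\eps)$, and we may assume that $m\le n$. Put $L=mn(m+n)$. Up to a power of $z$, the polynomial $M$ is given by the following table.
\[
\begin{array}{l|l|c|c}
 & M & \text{lowest coefficient if }m<n & M\text{ if }m=n=1\\ \hline
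\rule{0pt}{2.6ex}\eps=1,\ N=L & 4+(1-z^L)(\rho-1)^2/\rho & 4 & 4+4z^2\\
\eps=1,\ N=-L & 4z^L-(1-z^L)(\rho-1)^2/\rho & -1 & 0\\
\eps=-1 & \pm(1-z^L)(\rho-\rho^{-1}) & \pm2 & \pm4z
\end{array}
\]
For $m<n$ we have used that $\rho=1+z^m+O(z^{m+1})$ and $L\geq6m$. For $m=n=1$ we have used that $\rho=(1+z)/(1-z)$.

Only the first row satisfies the hypothesis of (b), and its parameters are exactly those of $Y_{m,n}$. This proves (b). In that row $2(1+T)$, $\mu$ and $\kappa$ are polynomials of degree $L$ with positive leading coefficients, so $M$ has degree $L$. If $m<n$, then $M=4+z^{2m}+O(z^{2m+1})$ and $2m<L/2$. This proves (a).
\end{proof}

\section{Heegaard Floer homology detects $Y_{m,n}$}\label{sec:detect}

We can now assemble the detection result.

\begin{theorem}\label{thm:detect}
The manifolds $Y_{m,n}$ are hyperbolic and pairwise non-homeomorphic. If $Y$ is a closed oriented irreducible three-manifold with $\HF^+(Y)\cong\HF^+(Y_{m,n})$, then $Y$ is homeomorphic to $Y_{m,n}$.
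\end{theorem}

The first step is to transfer both fibrations from $Y_{m,n}$ to $Y$. Let $\alpha$ and $\beta$ be the genus two classes of $Y_{m,n}$ that are dual to $F$ and to $G(\sigma,f)$ in the proof of Theorem~\ref{thm:classify}. An isomorphism of Floer homology identifies $H_1(Y)$ with $H_1(Y_{m,n})$, so we may also regard $\alpha$ and $\beta$ as classes on $Y$.

\begin{lemma}\label{lem:transfer}
If $Y$ is irreducible and $\HF^+(Y)\cong\HF^+(Y_{m,n})$, then the Thurston norm of $Y$ is non-degenerate, and $\alpha$ and $\beta$ are genus two classes of $Y$.
\end{lemma}

\begin{proof}
By (F1), the two manifolds have the same Thurston norm. It is non-degenerate because $Y_{m,n}$ is hyperbolic. Since $\|\alpha\|=2$, a norm-minimizing surface dual to $\alpha$ in $Y$ consists of one genus two component, possibly together with spheres and tori. The spheres and tori are null-homologous by non-degeneracy, so we may discard them.

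Applying (F2) to $Y_{m,n}$ gives $\bigoplus_{\alpha(x)=1}\HF^+(Y,x)\cong\Z$. Applying (F2) to $Y$ then shows that our surface is a fiber. The same argument works for $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detect}]
Hyperbolicity was shown in Proposition~\ref{prop:hyperbolic}. Suppose that $Y$ is irreducible and that $\HF^+(Y)\cong\HF^+(Y_{m,n})$. By Lemma~\ref{lem:transfer} and Theorem~\ref{thm:classify}, we can identify $Y$ with some $Y(p,q,k,\eps)$ in such a way that, up to sign, $\alpha$ is dual to $F$ and $\beta|_F$ is dual to $c$. We also know that $H_1(Y)\cong\Z^3$. Let $M$ and $M'$ be the polynomials of Section~\ref{sec:alex} for $Y_{m,n}$ and $Y$ respectively.

In both manifolds, $\ker\alpha\subset H_1$ is generated by $y$ and $z$, with $\beta(y)=\pm1$ and $\beta(z)=0$. Take the representative of the Alexander polynomial given by (F3), which is centered at the origin. By Proposition~\ref{prop:alex}, its part supported on $\ker\alpha\cap\ker\beta=\langle z\rangle$ is, up to sign, the centered translate of $M$ or of $M'$. So by (F3), the non-central coefficients of these two translates agree in absolute value.

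By Lemma~\ref{lem:M}(a), it follows that $M'$ has more than one term and has lowest coefficient $\pm4$. By Lemma~\ref{lem:M}(b), $Y$ is homeomorphic to some $Y_{m',n'}$ whose polynomial is $M'$. Comparing degrees gives
\[m'n'(m'+n')=mn(m+n).\]
If this number is $2$, then both pairs are $(1,1)$. Otherwise $m<n$ and $m'<n'$. The second lowest terms of $M$ and $M'$ are then non-central, so $m'=m$, and hence $n'=n$. Thus $Y$ is homeomorphic to $Y_{m,n}$.

Finally, suppose that $Y_{m,n}$ and $Y_{m',n'}$ are homeomorphic. By Proposition~\ref{prop:alex} and Lemma~\ref{lem:M}(a), the Newton polytope of each Alexander polynomial is an octahedron. Four of its vertices have coefficient $\pm1$ and the other two have coefficient $\pm4$. The terms on the segment joining the last two vertices make up the polynomial $M$. So the two manifolds have the same $M$ up to units and inversion of $z$, and Lemma~\ref{lem:M}(a) again gives $(m,n)=(m',n')$.
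\end{proof}

\begin{remark}
Heegaard Floer homology is isomorphic to monopole Floer homology, compatibly with $\Spinc$ structures and relative gradings~\cite{KLT}. So monopole Floer homology also detects each $Y_{m,n}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AiNi} Y.~Ai and Y.~Ni, \emph{Two applications of twisted Floer homology}, Int. Math. Res. Not. (2009), arXiv:0809.0622.

\bibitem{BS} J.~A.~Baldwin and S.~Sivek, \emph{Floer homology and non-fibered knot detection}, Forum Math. Pi \textbf{13} (2025).

\bibitem{BBM} M.~Bestvina, K.-U.~Bux and D.~Margalit, \emph{The dimension of the Torelli group}, J. Amer. Math. Soc. \textbf{23} (2010), 61--105.

\bibitem{BM} F.~Binns and G.~Martin, \emph{Knot Floer homology, link Floer homology and link detection}, Algebr. Geom. Topol. \textbf{24} (2024).

\bibitem{CC} A.~Candel and L.~Conlon, \emph{Foliations II}, Graduate Studies in Mathematics 60, Amer. Math. Soc., 2003.

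\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Ghiggini} P.~Ghiggini, \emph{Knot Floer homology detects genus-one fibred knots}, Amer. J. Math. \textbf{130} (2008), 1151--1169.

\bibitem{HN} M.~Hedden and Y.~Ni, \emph{Manifolds with small Heegaard Floer ranks}, Geom. Topol. \textbf{14} (2010), 1479--1501, arXiv:0906.4771.

\bibitem{Hempel} J.~Hempel, \emph{3-manifolds}, Annals of Mathematics Studies 86, Princeton University Press, 1976.

\bibitem{KLT} \c{C}.~Kutluhan, Y.-J.~Lee and C.~H.~Taubes, \emph{$\mathrm{HF}=\mathrm{HM}$, I--V}, Geom. Topol. \textbf{24} (2020).

\bibitem{Milnor} J.~Milnor, \emph{Infinite cyclic coverings}, in Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem{Ni} Y.~Ni, \emph{Heegaard Floer homology and fibred 3-manifolds}, Amer. J. Math. \textbf{131} (2009), 1047--1063, arXiv:0706.2032.

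\bibitem{OS1} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. \textbf{159} (2004), 1027--1158.

\bibitem{OS2} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. \textbf{159} (2004), 1159--1245.

\bibitem{OSgenus} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004), 311--334.

\bibitem{OSsymp} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic triangle invariants and the topology of symplectic four-manifolds}, Duke Math. J. \textbf{121} (2004), 1--34.

\bibitem{Penner} R.~C.~Penner, \emph{A construction of pseudo-Anosov homeomorphisms}, Trans. Amer. Math. Soc. \textbf{310} (1988), 179--197.

\bibitem{RS} J.~H.~Rubinstein and M.~Scharlemann, \emph{Genus two Heegaard splittings of orientable three-manifolds}, Geom. Topol. Monogr. \textbf{2} (1999), arXiv:math/9712262.

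\bibitem{ThurstonNorm} W.~P.~Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339, 99--130.

\bibitem{ThurstonFibered} W.~P.~Thurston, \emph{Hyperbolic structures on 3-manifolds, II: Surface groups and 3-manifolds which fiber over the circle}, arXiv:math/9801045.

\bibitem{Turaev} V.~Turaev, \emph{Torsions of 3-dimensional manifolds}, Progress in Mathematics 208, Birkh\"auser, 2002.

\bibitem{Waldhausen} F.~Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. \textbf{87} (1968), 56--88.

\end{thebibliography}

\end{document}
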